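\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Alt}{\textup{Alt}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\GaL}{\Gamma\textup{L}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\Cyc}{\textup{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Classifying and counting finite groups $G$\\ with three or four $\Aut(G)$-orbits}
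\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine up to isomorphism the finite groups $G$ on which $\Aut(G)$ has three orbits, and we count those of each order. Li and Zhu reduced the odd order $p$-groups to a transitivity condition on a subspace of a finite field, and we find all of its solutions. The irredundant list proposed by Glasby turns out to be incomplete. Its first omission has order $3^{10}$, and the number of $3$-orbit groups of order $x$ can be as large as $x^{1/8+o(1)}$, where $1/8$ is best possible. We also classify the $4$-orbit groups of odd order in which $G\setminus\Phi(G)$ is an orbit. They form six infinite families.
\end{abstract}

\section{Introduction}

Let $\omega(G)$ be the number of orbits of $\Aut(G)$ on a finite group $G$, and call $G$ a \emph{$k$-orbit group} when $\omega(G)=k$. Only elementary abelian groups have $\omega(G)\le2$. The $3$-orbit groups whose order is not a prime power were found by Laffey and MacHale~\cite{LM}, and the $3$-orbit $2$-groups by Bors and Glasby~\cite{BG} and by Li and Zhu~\cite{LZ1}.

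For odd $p$, Li and Zhu~\cite[Theorem B]{LZ2} proved that a nonabelian $3$-orbit $p$-group is either one particular group of order $q^6$, or the quotient of a Heisenberg group over $\F_q$ by a central subgroup $U<\F_q$ whose stabilizer in $\GaL_1(q)$ is transitive on the nonzero vectors of $\F_q/U$. The subgroups $U$ are specified by this condition, and the list is not irredundant. Glasby~\cite[Theorems 1.1 and 6.5]{G} states that each such quotient is a Heisenberg group over a subfield, and derives an irredundant list. That statement is false (Example~\ref{E:small}). The quotients in \cite[Example~5.3]{LZ2}, whose kernels contain no subfield hyperplane, already fall outside it, so the existence of further groups is due to Li and Zhu. We find all of them, sort them into isomorphism classes, and count them.

Our parameters are the nonzero finite additive subgroups $R$ of $\Fb$, where $p$ is odd. Write $R^\#=R\setminus\{0\}$. Let $F_R$ be the field generated by the ratios $r/r'$ with $r,r'\in R^\#$, and let $K_R$ be the field $\{\lambda\mid\lambda R\subseteq R\}$. Call $R$ and $R'$ \emph{equivalent}, written $R\sim R'$, if $R'=\lambda R^{p^i}$ for some $\lambda\in\Fb^\times$ and some $i$.

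Let $f$ be a symplectic form on $F_R^{2\ell}$. The Heisenberg group is $F_R^{2\ell}\times F_R$ with product $(v,\zeta)(v',\zeta')=(v+v',\zeta+\zeta'+\frac12f(v,v'))$. Fix $r_0\in R^\#$, and let $H(R,\ell)$ be the quotient of this group by the central subgroup
\[
\{\zeta\in F_R\mid \Tr(\zeta r/r_0)=0\text{ for all }r\in R\}.
\]
Here and below $\Tr$ is the trace to $\F_p$.

Choose $e\ge1$, a primitive polynomial $g=\sum g_iX^i\in\F_p[X]$ of degree $n$, and a nonzero root $a\in\Fb$ of $\sum g_iX^{p^{ei}}$. Then
\[
R(e,g,a)=\{0,\ a,\ a^{p^e},\ a^{p^{2e}},\dots\}
\]
is an additive group of order $p^n$. We call these subgroups \emph{primitive}. Finally, let $E(q,d)$ be the group $\F_q^d\times\Lambda^2\F_q^d$ with product $(v,w)(v',w')=(v+v',w+w'+\frac12v\wedge v')$.

\begin{theorem}\label{T:main}
A finite group is a $3$-orbit group if and only if it is isomorphic to a group in Table~$\ref{Tab1}$, and no two groups in the table are isomorphic. On line~$7$, $\Aut(G)$ induces $\Sp_{2\ell}(F_R).B$ on $G/\Phi(G)$ and $B$ on $\Phi(G)$, where $B=\GaL_1(F_R)$ if $|R|=|F_R|$, and $B$ is cyclic of order $|R|-1$ otherwise.
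\end{theorem}

\begin{table}[!ht]
\caption{The $3$-orbit groups}\label{Tab1}
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}\hline
$G$&$|G|$&Comments\\ \hline
1. $(\Cyc_{p^2})^n$&$p^{2n}$&$p\ge2$, $n\ge1$\\
2. $\F_q^d\rtimes\Cyc_r$&$q^dr$&$r$ prime, $p$ a primitive root mod $r$, $q=p^{r-1}$, scalar action\\
3. $A(n,\theta)$&$2^{2n}$&Suzuki $2$-group, $|\theta|>1$ odd, $\theta$ up to inversion\\
4. $B(n)$&$2^{3n}$&Sylow $2$-subgroup of $\textup{SU}_3(2^n)$, $n\ge1$\\
5. $P$&$2^9$&Dornhoff's group~\cite{D70}\\
6. $E(q,3)$&$q^6$&$q$ odd\\
7. $H(R,\ell)$&$|F_R|^{2\ell}|R|$&$p$ odd, $\ell\ge1$, $R$ primitive, $R$ up to $\sim$\\ \hline
\end{tabular}\end{center}
\end{table}

The list in \cite{G} has only those $R$ on line~7 that are equivalent to fields. The next theorem counts the others. Let $\cN(x)$ be the number of isomorphism types of $3$-orbit groups of order $x$. Unless $x$ is a power of an odd prime, $\cN(x)$ can be read from lines 1--5. We write $\varphi$ and $\mu$ for the Euler and M\"obius functions, and $[\,\cdot\,]$ for the indicator of a condition.

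\begin{theorem}\label{T:count}
Let $p$ be odd. For $q=p^k$, $d\ge2$ and $t\ge1$ put $N=(q^d-1)/(q-1)$ and
\[
c(q,d,t)=\frac{\varphi(N)}{kdtN}\sum_{\substack{s\mid t\\ \gcd(t/s,N)=1}}\frac{\mu(t/s)}{q^s-1}\sum_{j\mid\gcd(d,s)}j\,\mu(j)\,(q^{ds/j}-1).
\]
The classes of primitive subgroups are the classes of the finite fields, together with exactly $c(q,d,t)$ classes having $|K_R|=q$, $|R|=q^d$ and $|F_R|=q^{tN}$, for each $(q,d,t)$. Hence
\[
\cN(p^a)=[2\mid a]+[6\mid a]+\#\{\text{odd divisors $>1$ of $a$}\}+\sum c(p^k,d,t),
\]
where the sum is over $k,t,\ell\ge1$ and $d\ge2$ with $a=k(2\ell tN+d)$. Moreover,
\[
\limsup_{a\to\infty}\frac{\log\cN(p^a)}{\log p^a}=\frac1{2(p+1)}
\qquad\text{and}\qquad
\limsup_{x\to\infty}\frac{\log\cN(x)}{\log x}=\frac18 .
\]
\end{theorem}

The next problem is $\omega(G)=4$, whose feasibility is discussed in \cite[\S7]{G}. Groups that are not $p$-groups are studied in \cite{LM} for four orbits and in \cite{Kato} for five. Dornhoff~\cite{D73} studied solvable automorphism groups with four orbits. In a $3$-orbit $p$-group the set $G\setminus\Phi(G)$ is an orbit, and we classify the $4$-orbit groups of odd order that retain this property.

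\begin{theorem}\label{T:four}
A group $G$ of odd order has four $\Aut(G)$-orbits, one of which is $G\setminus\Phi(G)$, if and only if it is isomorphic to a group in Table~$\ref{Tab2}$. No two groups in the table are isomorphic.
\end{theorem}

\begin{table}[!ht]
\caption{The $4$-orbit groups of odd order in which $G\setminus\Phi(G)$ is an orbit}\label{Tab2}
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llcll}\hline
$G$&$|G|$&Class&Comments&Ref.\\ \hline
1. $(\Cyc_{p^3})^m$&$p^{3m}$&1&&\\
2. $E(q,d)$&$q^{10},q^{15}$&2&$d=4,5$&\ref{T:few}\\
3. $A_p(m,\theta)$&$p^{2m}$&2&$|\theta|=4$ or $|\theta|\ge5$ odd, $\theta$ up to inversion&\ref{L:Ap}\\
4. $H(R,\ell)$&$|F_R|^{2\ell}|R|$&2&$\ell\ge1$, $\nu(R)=2$, $R$ up to $\sim$&\ref{C:two}\\
5. $T(q)$&$q^5$&3&$q$ odd&\ref{D:TU}\\
6. $U(q,R)$&$q^6|R|$&3&$q=3^k$, $R\le\F_q$, $\nu(R)=1$, $R$ up to $\sim$&\ref{D:TU}\\ \hline
\end{tabular}\end{center}
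\end{table}

The invariant $\nu(R)$ is defined in Section~\ref{S:heis}. It equals $1$ precisely for the subgroups equivalent to primitive ones. Theorem~\ref{T:four} is not a classification of all $4$-orbit groups: we do not treat $2$-groups, or groups in which $G\setminus\Phi(G)$ splits into several orbits.

As in \cite{G,LZ2}, the main tools are Hering's theorem, which depends on the classification of finite simple groups, and the exterior square. We do not assume the odd order results of those papers. Sections~\ref{S:prep}--\ref{S:case2} describe the nonabelian $p$-groups of odd order with $\Phi(G)$ central and $G\setminus\Phi(G)$ an orbit, with no bound on $\omega(G)$ (Theorem~\ref{T:gen}). Section~\ref{S:heis} completes the proof of Theorem~\ref{T:main}. Sections~\ref{S:count} and~\ref{S:four} prove Theorems~\ref{T:count} and~\ref{T:four}.

\section{Preparation for a proof of Theorem~\ref{T:main}}\label{S:prep}

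Lines 1--5 of Table~\ref{Tab1} are the $3$-orbit groups that are abelian, are $2$-groups, or are not $p$-groups. This is proved in \cite{LM,BG,LZ1} and summarized in \cite[\S2.1]{LZ2}. The only isomorphisms among them are $A(n,\theta)\cong A(n,\theta^{-1})$; see \cite[Theorem~2]{Hig} and the proof of \cite[Theorem~6.5]{G}, which is unaffected for these lines. \emph{From now on $p$ is odd.}

Let $V=\F_p^m$, and let $\Alt(V)=(\Lambda^2V)^*$ be the space of alternating bilinear forms on $V$. For a subspace $S\ne0$ of $\Alt(V)$ with no common radical, define $\beta\colon V\times V\to S^*$ by $\beta(v,v')(s)=s(v,v')$. Let $G(V,S)$ be $V\times S^*$ with product $(v,w)(v',w')=(v+v',w+w'+\frac12\beta(v,v'))$.

We use the following standard facts (compare \cite[\S2.2]{LZ2}). The groups $G(V,S)$ are the special groups of exponent $p$. Two of them are isomorphic precisely when a linear isomorphism carries one space of forms to the other. The group $A$ induced on $V$ by $\Aut(G(V,S))$ is the stabilizer of $S$ in $\GL(V)$. The central automorphisms are transitive on each nontrivial coset of the centre. Each element of $A$ fixes as many vectors in $S$ as in $S^*$, so $A$ has equally many orbits on these two spaces. Therefore
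\begin{equation}\label{E:omega}
\omega(G(V,S))=1+\#\{A\text{-orbits on }V^\#\}+\#\{A\text{-orbits on }S^\#\}.
\end{equation}

Suppose that $V$ is a $d$-dimensional space over $F=\F_{p^b}$. For $\theta\in\Aut(F)$, a \emph{$\theta$-form} is a map $c\colon V\times V\to F$ that is linear in the first variable and $\theta$-semilinear in the second. Every $\F_p$-bilinear form on $V$ is uniquely a sum $\sum_\theta\Tr\,c_\theta$ with $c_\theta$ a $\theta$-form. Let $\cS_\theta$ be the space of the forms $\Tr(c(x,y)-c(y,x))$ with $c$ a $\theta$-form. Then $\cS_\theta=\cS_{\theta^{-1}}$, and $\Alt(V)$ is the direct sum of the $\cS_\theta$, one for each pair $\{\theta,\theta^{-1}\}$.

Each $\cS_\theta$ is $\GaL_d(F)$-invariant. It is identified with the space of all $\theta$-forms if $|\theta|\ge3$, of skew-hermitian forms if $|\theta|=2$, and of alternating $F$-bilinear forms if $\theta=1$. In particular $E(q,d)\cong G(\F_q^d,\cS_1)$. Compare \cite[Remark~5.5]{G}.

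\begin{lemma}\label{L:split}
Let $X$ be $\SL_d(F)$ or $\Sp_d(F)$ with $d\ge2$. Alternatively, let $d=1$ and let $X\le F^\times$ be a subgroup on which the characters $\lambda\mapsto\lambda^{p^i+p^j}$, $0\le i<j<b$, are distinct. Then every $\F_pX$-submodule of $\Alt(V)$ has the form
\begin{equation}\label{E:S}
S=S'\oplus\bigoplus_{\theta\in I}\cS_\theta,\qquad\text{where $S'\le\cS_1$ and $1\notin I$.}
\end{equation}
If $X=\SL_d(F)$ with $d\ge3$, then $\cS_1$ is irreducible and $V$ is not a composition factor of $\Lambda^2V$.
\end{lemma}

\begin{proof}
Over $\Fb$, the module $V^*$ is the sum of the Frobenius twists $D_0,\dots,D_{b-1}$ of the dual of the natural module. The space $\cS_1$ becomes $\bigoplus_i\Lambda^2D_i$. For $\theta\ne1$, the space $\cS_\theta$ becomes the sum of one Galois orbit of the modules $D_i\otimes D_j$ with $i<j$.

The modules $D_i\otimes D_j$ are irreducible and pairwise non-isomorphic, and none is a composition factor of any $\Lambda^2D_k$. For $d=1$ this is the hypothesis. For $d\ge2$ it follows from Steinberg's tensor product theorem \cite[\S5.4]{KL}, since the composition factors of $\Lambda^2D_0$ have zero or fundamental highest weight. So the $\cS_\theta$ with $\theta\ne1$ are irreducible, and distinct summands of $\Alt(V)$ share no composition factor. This gives \eqref{E:S}.

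For $\SL_d(F)$ with $d\ge3$, the same theorem shows that the $\Lambda^2D_i$ are irreducible and pairwise non-isomorphic, and that $D_0$ is isomorphic to no $\Lambda^2D_i$ and no $D_i\otimes D_j$.
\end{proof}

\begin{theorem}[Hering \cite{Her}, {\cite[Appendix 1]{Lie}}]\label{T:Hering}
If $p$ is odd and $A\le\GL_m(p)$ is transitive on $V^\#$, then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $A\le\GaL_1(p^m)$.
\item $V=F^d$ with $d\ge2$, and $A\le\GaL_d(F)$ has $\SL_d(F)$ or $\Sp_d(F)$ as a normal subgroup.
\item $m=2$ or $p^m=3^4$, and $A$ has $Q_8$ $(m=2)$, $2_-^{1+4}$ $(m=4)$ or $\SL_2(5)$ as a normal subgroup. Here $A$ has no section $A_6$.
\item $p^m=3^6$ and $A=\SL_2(13)$.
\end{enumerate}
\end{theorem}

In case (a) put $C=A\cap\F_{p^m}^\times$. The order of $A/C$ divides $m$, and $A/C$ permutes the $C$-orbits on $V^\#$ transitively. Hence
\begin{equation}\label{E:index}
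|\F_{p^m}^\times:C|\quad\text{divides}\quad m.
\end{equation}

\begin{lemma}\label{L:minus}
Let $A\le\GL(V)$ be transitive on $V^\#$. Then $-1\in A$ unless $\SL_d(F)\trianglelefteq A$ with $d\ge3$ odd. In all cases $V$ is not a composition factor of the $A$-module $\Lambda^2V$.
\end{lemma}

\begin{proof}
The $2$-part of $p^m-1$ exceeds that of $m$, so $|C|$ is even in case (a) by \eqref{E:index}. In the other cases the displayed normal subgroup contains $-1$, with the stated exception. Since $-1$ acts trivially on $\Lambda^2V$, the last claim follows, using Lemma~\ref{L:split} for the exception.
\end{proof}

\section{Case 1 of Theorem~\ref{T:main} when $A\le\GaL_1(p^m)$}\label{S:case1}

In this section $V=F=\F_{p^m}$, so $d=1$ and $\cS_1=0$.

\begin{lemma}\label{L:Singer}
If $A\le\GaL_1(p^m)$ is transitive on $V^\#$ and $m\ne4$, then every $A$-submodule of $\Alt(V)$ is a sum of spaces $\cS_\theta$.
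\end{lemma}

\begin{proof}
We may assume that $m\ge3$, and we apply Lemma~\ref{L:split} to $C$. Put $e=|F^\times:C|$. Suppose that $|C|$ divides $\Delta=p^i+p^j-p^k-p^l$, where $\{i,j\}$ and $\{k,l\}$ are distinct $2$-subsets of $\mathbb{Z}/m$.

Some cyclic gap between the exponents has length at least $u=\lceil m/4\rceil$. After multiplying by a power of $p$ modulo $p^m-1$, we may therefore assume that all four exponents lie in $[0,m-u]$. Then $0<|\Delta|\le\frac43p^{m-u}-4$ and $p^m-1\le e|\Delta|$, so $p^u<\frac43e\le\frac43m$. By \eqref{E:index} this forces $p=3$ and $e=m\in\{3,7,8\}$.

Now $3\nmid3^3-1$ and $7\nmid3^7-1$, so $e=m=8$. A generator of $A/C$ must then act as an $8$-cycle on $F^\times/C\cong\mathbb{Z}/8$. But it acts by a map $x\mapsto3x+c$, whose fourth power is trivial.
\end{proof}

For $|\theta|\ge3$, the space $\cS_\theta$ consists of the forms $\Tr(c(xy^\theta-x^\theta y))$ with $c\in F$. The group $A_p(m,\theta)=G(F,\cS_\theta)$ is the Suzuki $p$-group of type A.

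\begin{lemma}\label{L:Ap}
If $|\theta|\ge3$, then $\GaL_1(p^m)$ has at least two orbits on $\cS_\theta^\#$, and it has exactly two if and only if $|\theta|$ is odd.
\end{lemma}

\begin{proof}
The group acts by the maps $c\mapsto\lambda\lambda^\theta c^\tau$ with $\lambda\in F^\times$ and $\tau\in\Aut(F)$. The elements $\lambda\lambda^\theta$ form a subgroup $J$ of $F^\times$. Its index is $2$ if $|\theta|$ is odd, and otherwise is $q+1$, where $\F_q$ is the fixed field of $\theta$. The order of $cJ$ in $F^\times/J$ is constant on orbits, and an even number $q+1\ge4$ has at least three divisors.
\end{proof}

\begin{remark}\label{R:small}
Let $\F_q$ be the fixed field of $\theta$. View $V$ as a space over a subfield and compare dimensions. If $|\theta|=2$ or $3$, then $\cS_\theta$ is the space $\cS_1$ for $V=\F_q^{|\theta|}$. So $G(F,\cS_\theta)$ is $H(\F_q,1)$ or $E(q,3)$, respectively. If $|\theta|=4$, then $\cS_\theta$ is the space of skew-hermitian forms on $V=\F_{q^2}^2$.
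\end{remark}

\section{Case 2 of Theorem~\ref{T:main} when $A\not\le\GaL_1(p^m)$}\label{S:case2}

Let $f$ be a symplectic form on $V=F^d$. Write $u\wedge u'$ for the form $f(x,u)f(y,u')-f(x,u')f(y,u)$ in $\cS_1$. Let $\cS_1^0$ be the kernel of the $F$-linear map $\cS_1\to F$ with $u\wedge u'\mapsto f(u,u')$. A symplectic basis shows that $\cS_1^0$ is spanned additively by the forms $u\wedge u'$ with $f(u,u')=0$. For $c\in\cS_1$ define the linear map $T_c$ by $c(x,y)=f(xT_c,y)$.

\begin{lemma}\label{L:Sp}
An $\F_p$-subspace $S'$ of $\cS_1$ is $\Sp_d(F)$-invariant if and only if $S'\le Ff$ or $S'\ge\cS_1^0$.
\end{lemma}

\begin{proof}
The group acts trivially on $Ff$ and on $\cS_1/\cS_1^0$, so these subspaces are invariant. Conversely, let $S'$ be invariant and let $c\in S'\setminus Ff$. Choose $u$ with $u$ and $uT_c$ independent. They are orthogonal, as $c(u,u)=0$. The transvection $x\mapsto x+f(x,u)u$ pulls $c$ back to $c+uT_c\wedge u$, so $uT_c\wedge u\in S'$. By Witt's theorem $\Sp_d(F)$ is transitive on independent orthogonal pairs. Hence $S'\ge\cS_1^0$.
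\end{proof}

\begin{lemma}\label{L:forms}
Let $0\ne S\le\Alt(V)$, and suppose that the stabilizer $A$ of $S$ in $\GL(V)$ is transitive on $V^\#$. Then $V=F^d$ for some field $F$ such that $A\le\GaL_d(F)$, the space $S$ has the form \eqref{E:S}, and either
\begin{enumerate}[\rm(i)]
\item $d\ne2$, $S'\in\{0,\cS_1\}$ and $A=\GaL_d(F)$; or
\item $\Sp_d(F)\trianglelefteq A$, and $S'\le Ff$ or $S'\ge\cS_1^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (b) of Theorem~\ref{T:Hering}, use Lemmas~\ref{L:split} and~\ref{L:Sp}. In case (a) with $m\ne4$, use Lemma~\ref{L:Singer}. If $m=2$, then $A=\GL_2(p)$ is in case (b). We show that the remaining cases do not occur.

Let $m=4$. Then $A$ has an element $z$ of odd prime order $r$ dividing $p^2+1$. It is irreducible, so it is multiplication by some $\zeta$ on $V=\F_{p^4}$. Take $F=\F_{p^2}$, so that $\Alt(V)=\cS_1\oplus\cS_\theta$ with $|\theta|=2$. The element $z$ is trivial on $\cS_1$, as $\det_Fz=\zeta^{1+p^2}=1$. It is irreducible on the $4$-dimensional space $\cS_\theta$, where its eigenvalues are the conjugates of $\zeta^{\pm(1+p)}$ and so have order $r$. Thus $S$ has the form \eqref{E:S} and is $\SL_2(F)$-invariant. This excludes cases (a) and (c).

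Let $A=\SL_2(13)$. By \cite{JLPW}, $V$ is absolutely irreducible and symplectic, and $\Alt(V)$ has composition factors of dimensions $1,1,13$. (Its Brauer character has values $15,3,1,2$ on the elements of $A/\{\pm1\}$ of orders $1,2,7,13$.) The module $\Alt(V)$ is self-dual with a $1$-dimensional fixed space, and $A$ is perfect. So it has no submodule or quotient of dimension $2$, and it has just one submodule of dimension $1$ and one of dimension $14$. These are $Ff$ and $\cS_1^0$. Hence $S$ is $\Sp_6(3)$-invariant, a contradiction.
\end{proof}

\begin{theorem}\label{T:gen}
Let $G$ be a nonabelian $p$-group with $p$ odd and $\Phi(G)$ central. Then $G\setminus\Phi(G)$ is an $\Aut(G)$-orbit if and only if $G$ is the fibre product over $V$ of a group $(\Cyc_{p^a})^m$ and a group $G(V,S)$, where $S\ne0$ has the form \eqref{E:S} and one of the following holds: $S'\in\{0,\cS_1\}$; or $V$ has a symplectic $F$-form $f$ with $S'\le Ff$ or $S'\ge\cS_1^0$. In this case $\Phi(G)=G'\times G^p$.
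\end{theorem}

\begin{proof}
Suppose that $G\setminus\Phi(G)$ is an orbit, and put $V=G/\Phi(G)$. The group $G'$ has exponent $p$ and is a quotient of $\Lambda^2V$. The $p$th power map is a homomorphism that kills $G'$, so all $\Aut(G)$-composition factors of $G^p$ are isomorphic to $V$. By Lemma~\ref{L:minus}, $G'\cap G^p=1$. Thus $G$ is the fibre product of $G/G'$ and $G/G^p$. Transitivity makes the first homocyclic and the second special, and Lemma~\ref{L:forms} applies.

Conversely, such a space $S$ is invariant under $\GL_d(F)$ or $\Sp_d(F)$. This transitive group is induced by automorphisms of both factors, and hence of $G$. The automorphisms $x\mapsto x\delta(x)$ with $\delta\in\textup{Hom}(G,\Phi(G))$ are transitive on each nontrivial coset of $\Phi(G)$.
\end{proof}

\begin{theorem}\label{T:few}
Let $G$ be a $p$-group of class $2$ with $p$ odd, such that $G\setminus\Phi(G)$ is an orbit and $\omega(G)\le4$. Then $G$ is isomorphic to one of the following.
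\begin{enumerate}[\rm(a)]
\item $H(R,\ell)$ for some $R$ and $\ell$.
\item $E(q,3)$. Here $\omega(G)=3$ and $A=\GaL_3(q)$.
\item $E(q,4)$, $E(q,5)$, or $A_p(m,\theta)$ with $|\theta|=4$ or $|\theta|\ge5$ odd. Here $\omega(G)=4$.
\end{enumerate}
In all these groups $G\setminus\Phi(G)$ is an orbit. The only isomorphisms that involve a group in {\rm(b)} or {\rm(c)} are $A_p(m,\theta)\cong A_p(m,\theta^{-1})$.
\end{theorem}

\begin{proof}
If $(G')^p\ne1$, then the series $G>G'>(G')^p>1$ accounts for all four orbits. So $\Phi(G)=G'$ is central, which gives $(G')^p=1$ after all. Hence $\Phi(G)$ is central and equals $G'\times G^p$.

A direct sum of two nonzero invariant subgroups has at least three nontrivial orbits. So $G^p=1$ and $G=G(V,S)$, where $A$ has at most two orbits on $S^\#$. For the same reason, in Lemma~\ref{L:forms} either $S=\cS_\theta$ with $\theta\ne1$, or $S=S'$.

Let $S=\cS_\theta$ with $\theta\ne1$. If $d=1$, then Lemma~\ref{L:Ap} and Remark~\ref{R:small} put $G$ in the list. Suppose that $d\ge2$. If $|\theta|\ge3$, then $\GaL_d(F)$ separates three kinds of $\theta$-form: those of rank $2$, those of rank $1$ whose left and right radicals coincide, and those of rank $1$ whose radicals differ. So $|\theta|=2$. Skew-hermitian forms of every rank exist, so $d=2$. By Remark~\ref{R:small}, $G$ is the group in (c) with $|\theta|=4$.

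Let $S=S'$. In case (i) we have $S=\cS_1$, which contains forms of $\lfloor d/2\rfloor$ nonzero ranks. So $d\in\{3,4,5\}$.

In case (ii), suppose that $d\ge4$ and $S\ge\cS_1^0$. Take orthogonal hyperbolic pairs $(u_1,v_1)$ and $(u_2,v_2)$, and a nonzero $2\times2$ matrix $Y$ of trace $0$. Then $c=\sum Y_{ij}\,u_i\wedge v_j$ lies in $\cS_1^0$, and $T_c$ is similar to $\pm(Y\oplus Y^{\rm T}\oplus0)$. We can choose $Y$ so that $T_c$ is nilpotent, or has a nonzero eigenvalue in $F$, or has neither property. The group $A$ normalizes $\Sp_d(F)$, so it changes $T_c$ only by semilinear conjugation and scalar multiplication. Thus it has at least three orbits on $S^\#$, a contradiction.

There remains $S=\Tr(Rf)$ with $0\ne R\le F$. Rescale $f$ so that $1\in R$, and replace $f$ by its trace to $F_R$. This shows that $G\cong H(R,\ell)$ with $2\ell=d\,|F:F_R|$.

To separate the groups, put $n=\dim S$. Then $n\le m/2$ for $H(R,\ell)$, $n=m(d-1)/2$ for $E(q,d)$, and $n=m$ for $A_p(m,\theta)$. In the last group, $\{y\mid\beta(x,y)=0\}$ has order $p^{m/|\theta|}$ for each $x\ne0$. So the family, and $|\theta|$ within it, are isomorphism invariants.

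For $E(q,d)$ with $d\le5$, and for $A_p(m,\theta)$ with $|\theta|=4$, the orbits of $\GL_d(F)$ on $S^\#$ are the sets of forms of a given rank. Now \eqref{E:omega} gives $\omega(G)$. For $E(q,3)$ we have $A\ge\GL_3(q)$, so the analysis above can only end in case (i) with $d=3$, and $A=\GaL_3(q)$.

If $|\theta|\ge5$ is odd, then $\omega(G)\le4$ by Lemma~\ref{L:Ap}, and the analysis can only end with $d=1$. So $A=\GaL_1(p^m)$ and $\omega(G)=4$. An isomorphism between two such groups normalizes $\GaL_1(p^m)$. It therefore normalizes the field $\F_{p^m}$, which is spanned by the derived group of $\GaL_1(p^m)$. Hence it fixes each $\cS_\theta$.
\end{proof}

\section{Completing the proof of Theorem~\ref{T:main}}\label{S:heis}

Let $\Gamma(R)$ be the group of permutations of $R$ induced by those maps $x\mapsto\lambda x^{p^i}$ that stabilize $R$. Let $\nu(R)$ be its number of orbits on $R^\#$. This number depends only on the class of $R$.

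The isomorphism criterion in the next lemma is due to Lewis and Wilson~\cite{LW}, and the automorphism group appears in \cite[Table~1]{LZ2}. We include a short proof.

\begin{lemma}\label{L:iso}
We have $H(R,\ell)\cong H(R',\ell')$ if and only if $R\sim R'$ and $\ell=\ell'$. For $H(R,\ell)$, the group $A$ acts on $S\cong R$ as $\Gamma(R)$ with kernel $\Sp_{2\ell}(F_R)$. Hence $\omega(H(R,\ell))=2+\nu(R)$.
\end{lemma}

\begin{proof}
Assume that $1\in R\cap R'$, so that $S=\Tr(Rf)$. Let $s=\Tr(rf)\ne0$ and $s'=\Tr(r'f)$. The unique $T\in\textup{End}(V)$ with $s'(x,y)=s(xT,y)$ is the scalar $r'/r$. Thus $S$ determines the subfield $F_R$ of $\textup{End}(V)$.

It follows that a map $g$ carrying one space of forms to the other is $\tau$-semilinear for some $\tau$, and that $F_R=F_{R'}$ and $\ell=\ell'$. The form $c(x,y)=f(xg,yg)^{\tau^{-1}}$ is $F_R$-bilinear, and $g$ pulls $\Tr(r'f)$ back to $\Tr(r'^{\tau^{-1}}c)$. So $c=\lambda f$ for some $\lambda$, and $R=\lambda R'^{\tau^{-1}}$. Conversely, every pair $(\lambda,\tau)$ is realized by a semilinear similarity of $f$. Finally, $x\mapsto\lambda x^{\tau^{-1}}$ is trivial on $R$ only if $\lambda=1$ and $\tau=1$.
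\end{proof}

Let $e(R)$ be the least $e\ge1$ such that $R^{p^e}$ is a scalar multiple of $R$. Let $h\in\Gamma(R)$ have the form $x\mapsto\lambda x^{p^{e(R)}}$. A map $x\mapsto\lambda x^{p^i}$ agrees with a scalar on $R$ precisely when $x\mapsto x^{p^i}$ is trivial on $F_R$. Hence
\begin{equation}\label{E:Gamma}
\Gamma(R)=K_R^\times\langle h\rangle\qquad\text{and}\qquad|\Gamma(R):K_R^\times|=|F_R:\F_p|/e(R).
\end{equation}
So $\nu(R)$ is the number of cycles of the semilinear map $h$ on the points, that is the $1$-subspaces, of the $K_R$-space $R$.

Collineations with one or two cycles were studied by Jones~\cite{Jon} and M\"uller~\cite{Mul}. The case we need has a direct proof.

\begin{lemma}\label{L:cycles}
Let $K=\F_q$ with $q$ odd, let $h\in\GaL_d(q)$, and put $N=(q^d-1)/(q-1)$.
\begin{enumerate}[\rm(a)]
\item If $|h|=q^d-1$, then $h$ is linear.
\item Let $d\ge2$. Then $h$ has at most two cycles on the $N$ points if and only if one of the following holds.
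\begin{enumerate}[\rm(1)]
\item $h$ is linear, $K[h]\cong\F_{q^d}$, and $K^\times\langle h\rangle$ has index $1$ or $2$ in $K[h]^\times$. The cycle lengths are $N$, or $N/2$ and $N/2$, respectively.
\item $d=2$, $q=p$, and $h$ is a scalar multiple of a transvection. The lengths are $1$ and $p$.
\item $d=2$, $q=9$, and $h$ is not linear and has order $16$. The lengths are $2$ and $8$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let the field automorphism of $h$ have order $u$ and fixed field $K_0=\F_{q_0}$. The linear map $y=h^u$ commutes with $h$, so its minimal polynomial has coefficients in $K_0$. Hence $\dim K_0[y]\le d$ and $|h|\le u(q_0^d-1)$. This is less than $q^d-1$ if $u>1$, which proves (a).

For (b), suppose first that $u>1$. Each cycle has length at most $u(q_0^d-1)/(q_0-1)$. If there are at most two cycles, then
\[
q^{d-1}<N\le2u\,\frac{q_0^d-1}{q_0-1}<3uq_0^{d-1}.
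\]
The outer terms give $u=d=2$ and $q_0\le5$, and the middle inequality excludes $q_0=5$. So $q=9$, and $y$ has order at most $4$ modulo scalars.

If this order is $1$ or $2$, then all cycles of $h$ have length at most $4$. If it is $3$, then $h$ fixes the unique fixed point of $y$ and has order dividing $6$ on the other nine points. In both cases there are at least three cycles. The order is $4$ precisely when $|y|=8$. Then $h$ swaps the two eigenspaces of $y$ and has order $8$ on the points, so it has an $8$-cycle. This is (3).

Now let $u=1$. If $h$ is irreducible, we obtain (1). If $h$ is reducible and has two cycles, then it has a unique proper nonzero invariant subspace. So $K^d\cong K[X]/(g^2)$ with $g$ irreducible of degree $a=d/2$. The group $K^\times\langle h\rangle$ has order dividing $p(q^a-1)$ and has an orbit of length $q^a(q^a-1)$. Thus $q^a=p$, which is (2).
\end{proof}

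\begin{theorem}\label{T:prim}
We have $\nu(R)=1$ if and only if $R$ is equivalent to a primitive subgroup. Suppose that $\nu(R)=1$, that $|K_R|=q=p^k$ and that $|R|=q^d$ with $d\ge2$. Then $\Gamma(R)$ is $K_R$-linear and cyclic of order $q^d-1$. Moreover $e(R)=kt$ and $|F_R|=q^{tN}$ for some $t\ge1$, where $N=(q^d-1)/(q-1)$.
\end{theorem}

\begin{proof}
The last two sentences follow from \eqref{E:Gamma} and Lemma~\ref{L:cycles}(b). If $d=1$, then $R\sim K_R$ and $\Gamma(R)\cong\GaL_1(q)$. So whenever $\nu(R)=1$, some $\gamma\colon x\mapsto\lambda x^{p^e}$ with $e\ge1$ is a single cycle on $R^\#$.

Let $\sigma\colon x\mapsto x^p$, and choose $\alpha\in\Fb$ with $\alpha^{p^e-1}=\lambda$. Then $(\alpha x)^{p^e}=\alpha\gamma(x)$, so $\sigma^e$ is a single cycle on $\alpha R^\#$. Its minimal polynomial $g$ on the $\F_p$-space $\alpha R$ is therefore primitive, and $\alpha R=R(e,g,a)$ for any $a\in\alpha R^\#$.

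Conversely, suppose that $g$ is primitive, $a\ne0$ and $g(\sigma^e)a=0$. Then $\F_p[\sigma^e]a\cong\F_p[X]/(g)$, and $\sigma^e$ is a single cycle on its nonzero elements. (For $e=1$ this is the classical result \cite[Theorem~3.63]{LN}.) So this module is $R(e,g,a)$, and $\nu=1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
By Section~\ref{S:prep}, we need only consider nonabelian $p$-groups $G$ with $p$ odd. If $\omega(G)=3$, then $G'$ is the only proper nontrivial characteristic subgroup. So $G$ has class $2$ and $G\setminus\Phi(G)$ is an orbit. The theorem now follows from Theorem~\ref{T:few}, Lemma~\ref{L:iso} and Theorem~\ref{T:prim}.
\end{proof}

\begin{corollary}\label{C:two}
Put $e=e(R)$, $q=|K_R|$ and $|R|=q^d$. After scaling $R$ we have $R^{p^e}=R$, and then $\prod_{r\in R}(X-r)=XQ(X^{q-1})$ with $Q\in\F_{p^e}[X]$. The number of irreducible factors of $Q$ over $\F_{p^e}$ is $\nu(R)$. Further, $\nu(R)=2$ if and only if $d\ge2$ and $x\mapsto x^{p^e}$ acts on $R$ as in Lemma~$\ref{L:cycles}${\rm(b)(1)} with index $2$, or as in {\rm(b)(2)} or {\rm(b)(3)}.
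\end{corollary}

\begin{proof}
Scale as in the proof of Theorem~\ref{T:prim}. The roots $r^{q-1}$ of $Q$ correspond to the points of $R$. Now use \eqref{E:Gamma} and Lemma~\ref{L:cycles}.
\end{proof}

All three possibilities occur with $e=1$. Take for $R$ the set of roots of $X^{25}+X^5+X$ over $\F_5$, of $X^{p^2}-2X^p+X$ over $\F_p$, and of $X^{81}+X^9-X$ over $\F_3$, respectively.

\section{Examples and enumeration of $3$-orbit groups}\label{S:count}

\begin{example}\label{E:small}
The polynomial $X^2+X-1$ is primitive over $\F_3$, so the roots of $X^9+X^3-X$ form a primitive subgroup $R$. Here $K_R=\F_3$ and $e(R)=1$, so $F_R=\F_{81}$. Thus $H(R,1)$ is a $3$-orbit group of order $3^{10}$. The only nonabelian group of this order in \cite[Table~1]{G} is $H(\F_9,2)$, and $H(R,1)\not\cong H(\F_9,2)$ by Lemma~\ref{L:iso}.

Similarly, $X^{27}-X^3+X$ gives a $3$-orbit group with $|G/\Phi(G)|=3^{26}$ and $|\Phi(G)|=3^3$, whereas \cite{G} requires $3$ to divide $26$. The step of \cite{G} that fails is Remark~5.6: an irreducible quotient of $\F_q$ under a subgroup of $\GaL_1(q)$ need not be a subfield.
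\end{example}

\begin{proof}[Proof of Theorem~$\ref{T:count}$]
Fix $K=\F_q$ with $q=p^k$, fix $d\ge2$, and let $\rho\colon x\mapsto x^q$. Let $c_t$ be the number of classes with $\nu(R)=1$, $K_R=K$, $|R|=q^d$ and $e(R)=kt$. By Theorem~\ref{T:prim} it suffices to show that $c_t=c(q,d,t)$.

For $s\ge1$, let $\mathcal X_s$ be the set of subgroups $R$ with $K_R=K$ and $|R|=q^d$, such that $\rho^s$ stabilizes $R$ and is a single cycle on its points. We count $\mathcal X_s$ in two ways.

First consider a class counted by $c_t$. It splits into $kt$ families of the form $\{\lambda R\mid\lambda\in\Fb^\times\}$. The map $\rho^s$ stabilizes such a family if and only if $t\mid s$. In that case write $R^{q^s}=\lambda_0R$. Then $\rho^s$ stabilizes $\lambda R$ precisely when $\lambda^{q^s-1}\lambda_0\in K^\times$, and these $\lambda$ give $q^s-1$ distinct subgroups. On the points of each, $\rho^s$ is the $(s/t)$th power of an $N$-cycle. Hence
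\begin{equation}\label{E:first}
|\mathcal X_s|=(q^s-1)\sum_{t\mid s,\ \gcd(s/t,N)=1}kt\,c_t .
\end{equation}

Second, by Lemma~\ref{L:cycles}(b), the minimal polynomial $g\in K[X]$ of $\rho^s$ on $R\in\mathcal X_s$ is that of an element of $\F_{q^d}^\times$ whose image generates $\F_{q^d}^\times/K^\times$. There are $\varphi(N)(q-1)/d$ such polynomials. Fix one. The kernel of $g(\rho^s)$ on $\Fb$ has $q^{ds}$ elements. Each nonzero element $a$ of this kernel generates a module $R_a=K[\rho^s]a$ of order $q^d$, and $\rho^s$ is a single cycle on the $K$-points of $R_a$. We must count those $a$ with $K_{R_a}=K$.

Put $K_j=\F_{q^j}$, and suppose that $K_j\subseteq K_{R_a}$. Then $j\mid d$. The group $K^\times\langle\rho^s\rangle$ acts $K_j$-semilinearly on $R_a$ and is cyclic of order $q^d-1$. By Lemma~\ref{L:cycles}(a) it is $K_j$-linear, so $j\mid s$. Therefore $g_1(\rho^s)a=0$ for one of the $j$ irreducible factors $g_1$ of $g$ over $K_j$, each of which has degree $d/j$.

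Conversely, suppose that $j\mid\gcd(d,s)$ and $g_1(\rho^s)a=0$. Then $K_j[\rho^s]a$ has order $q^d$, so it equals $R_a$. The $j$ kernels of the maps $g_1(\rho^s)$ have order $q^{ds/j}$ and meet trivially in pairs. So the number of $a\ne0$ with $K_j\subseteq K_{R_a}$ is $j(q^{ds/j}-1)$ if $j\mid\gcd(d,s)$, and is $0$ otherwise. Each $R_a$ has $q^d-1$ generators, so M\"obius inversion gives
\begin{equation}\label{E:second}
|\mathcal X_s|=\frac{\varphi(N)}{dN}\sum_{j\mid\gcd(d,s)}j\,\mu(j)\,(q^{ds/j}-1).
\end{equation}

The principal character $\chi$ modulo $N$ has Dirichlet inverse $\mu\chi$. Solving \eqref{E:first} and \eqref{E:second} for $c_t$ therefore gives $c_t=c(q,d,t)$. The four terms in the formula for $\cN(p^a)$ count line~1, line~6, the groups $H(\F_{p^n},\ell)$ of order $p^{n(2\ell+1)}$, and the rest of line~7.

The sum in \eqref{E:second} counts some of the $q^{ds}-1$ elements $a$. So \eqref{E:first} with $s=t$ gives $c(q,d,t)<q^{(d-1)t}$. Since $N\ge(d-1)(p+1)$, every term in the sum for $\cN(p^a)$ has $a>2kt(d-1)(p+1)$. There are at most $a^3$ terms. Thus $\cN(p^a)=O(a^3p^{a/(2p+2)})$, uniformly in $p$. In the other direction,
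\[
c(p,2,t)\sim\frac{\varphi(p+1)}{2(p+1)}\cdot\frac{p^t}{t}\qquad\text{as }t\to\infty,
\]
and this term occurs for $a=2(p+1)t+2$. Finally, $\cN(x)=O(\log x)$ if $x$ is not a power of an odd prime. Both limits follow.
\end{proof}

For example, $c(3,2,t)=1,1,2,5,12,30$ for $t=1,\dots,6$, while $\cN(3^{10})=3$ and $\cN(3^{29})=5$. Every term of the sum has $a\ge2p+4$, so $3^{10}$ is the least order at which the list in \cite{G} is incomplete. For $d=2$, our formula is close to Reis's count \cite{Reis} of the irreducible polynomials invariant under an element of $\textup{PGL}_2(q)$.

\section{$4$-orbit groups}\label{S:four}

It remains to treat groups of class $3$. The Lazard correspondence is not available when $p=3$, so we work with a relatively free group for all odd $p$.

Suppose that $M=\gamma_3(G)$ is central of exponent $p$ and that $G/M$ has exponent $p$. Put $V=G/G'=\F_p^m$ and $W=G'/M$. Commutators and $p$th powers induce maps
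\[
\beta\colon V\times V\to W,\qquad\psi\colon W\times V\to M,\qquad\kappa\colon V\to M .
\]
The maps $\beta$ and $\psi$ are bilinear with spanning images, and $\beta$ is alternating. The Jacobi identity holds for $\psi(\beta(x,y),z)$, and the collection formula gives
\begin{equation}\label{E:kappa}
\kappa(x+y)-\kappa(x)-\kappa(y)=\begin{cases}\psi(\beta(y,x),x-y)&\text{if }p=3,\\0&\text{if }p\ge5.\end{cases}
\end{equation}
Call any triple $(\beta,\psi,\kappa)$ with these properties a \emph{type}. As before, $A$ is the group induced on $V$ by $\Aut(G)$. It acts on $W$ and $M$ and preserves the type.

Let $X$ be the free group on $x_1,\dots,x_m$, and put $\cF=X/\gamma_4(X)\gamma_2(X)^pX^{p^2}$. Basic commutators show that $\Phi=\Phi(\cF)$ is elementary abelian, that $Z=\gamma_3(\cF)\times\langle x_1^p,\dots,x_m^p\rangle$ is central, and that $\Phi/Z\cong\Lambda^2V$. Also $\gamma_3(\cF)$ is the degree $3$ part of the free Lie algebra on $V$.

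A type therefore determines surjections $\Phi/Z\to W$ and $Z\to M$, with kernels $U_2$ and $U_3$, say. The groups of this type are the quotients $\cF/Y$, where $Y\le\Phi$ satisfies $YZ/Z=U_2$ and $Y\cap Z=U_3$. Every such $Y$ is normal, since $[Y,\cF]\le U_3$.

\begin{lemma}\label{L:type}
For each type there is a group $G_0$ of that type for which $A$ is the full automorphism group of the type. Let $G$ have the same type. Suppose that $\Aut(G)$ induces on $V$ a $p'$-element $z$ such that $\Lambda^2V$ and $M$ have no common $\langle z\rangle$-composition factor. Then $G\cong G_0$.
\end{lemma}

\begin{proof}
The map $\Aut(\cF)\to\GL(V)$ is onto. Its kernel $O$ is a $p$-group that acts trivially on $\Phi/Z$ and on $Z$. The involution $\iota$ that inverts each $x_i$ centralizes $\Phi/Z$ and inverts $Z$. So $\Phi=C_\Phi(\iota)\times Z$.

Let $Y_0$ be the product of $U_3$ and the lift of $U_2$ to $C_\Phi(\iota)$, and put $G_0=\cF/Y_0$. By coprime action, the centralizer of $\iota$ maps onto $\GL(V)$. Those of its elements that stabilize $U_2$ and $U_3$ also stabilize $Y_0$. This proves the first claim.

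Let $G=\cF/Y$. Then $z$ lifts to a $p'$-automorphism of $\cF$ stabilizing $Y$, and also to one stabilizing $Y_0$. These lifts are conjugate under $O$. After replacing $Y$ by an image under $O$, we may assume that they are equal. Now $Y/U_3$ and $Y_0/U_3$ are invariant complements to $Z/U_3\cong M$ in $YZ/U_3$. They differ by a $\langle z\rangle$-homomorphism $U_2\to M$, which must be zero.
\end{proof}

\begin{definition}\label{D:TU}
(a) For odd $q$, let $T(q)$ be the group $G_0$ of the following type. Take $V=M=\F_{q^2}$ and $W=\{w\in\F_{q^2}\mid w^q=-w\}$, with $\beta(x,y)=xy^q-x^qy$ and $\psi(w,x)=wx$. Take $\kappa=\kappa_0$, where $\kappa_0(x)=-x^{q+2}$ if $p=3$, and $\kappa_0=0$ if $p\ge5$.

(b) Let $q=3^k$ and $0\ne R\le\F_q$, and let $R^\perp$ be the annihilator of $R$ under the trace form. Let $U(q,R)$ be the group $G_0$ of the following type. Take $V=\F_q^3$, $W=\Lambda^2_{\F_q}V$ and $M=\F_q/R^\perp$, where $\Lambda^3_{\F_q}V=\F_q$. Take $\beta(x,y)=x\wedge y$, $\psi(w,x)=w\wedge x+R^\perp$ and $\kappa=0$.
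\end{definition}

In both cases the Jacobi identity and \eqref{E:kappa} follow by direct expansion. The group $U(3,\F_3)$ is the free $3$-generator group of exponent $3$.

\begin{lemma}\label{L:TU}
The groups $T(q)$, and the groups $U(q,R)$ with $\nu(R)=1$, have exactly four orbits, one of which is $G\setminus\Phi(G)$. Further, $U(q,R)\cong U(q',R')$ if and only if $q=q'$ and $R\sim R'$.
\end{lemma}

\begin{proof}
We first show that $A$ is transitive on $V^\#$, $W^\#$ and $M^\#$. For $T(q)$ with $p\ge5$, we have $\GL_2(q)\le A$. For $T(q)$ with $p=3$, each $\lambda\in\F_{q^2}^\times$ acts on the three spaces as $\lambda$, $\lambda^{q+1}$ and $\lambda^{q+2}$, and $\gcd(q+2,q^2-1)=1$.

For $U(q,R)$, the group $A$ is the stabilizer of $R^\perp$ in $\GaL_3(q)$, by Theorem~\ref{T:few}(b). It contains $\SL_3(q)$ and acts on $M^*=R$ as $\Gamma(R)$. This gives transitivity. The same theorem shows that isomorphisms are semilinear on $V$, which gives the isomorphism criterion.

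Next, $\psi(w,V)=M$ for all $w\ne0$. So the inner automorphisms are transitive on each nontrivial coset of $M$ in $G'$. The central automorphisms are transitive on each coset $xM$ with $x\notin G'$. It remains to fuse the cosets of $M$ in $xG'$. For $T(q)$ the inner automorphisms do this, as $\beta(x,V)=W$.

For $U(q,R)$, let $\delta\colon V\to W$ be any $\F_q$-linear map, and choose $w_i\in\cF'$ lifting $\delta(x_i)$. The automorphism $x_i\mapsto x_iw_i$ of $\cF$ fixes $Z$ pointwise. It multiplies $[x,y]$ by an element of $Z$ whose image in $M$ is $\delta(x)\wedge y-\delta(y)\wedge x+R^\perp$. Before reduction modulo $R^\perp$, this expression is alternating and $\F_q$-bilinear, so it vanishes on $U_2$. Hence the automorphism stabilizes $Y_0$. It induces $x\mapsto x\delta(x)$ on $G/M$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:four}$]
Suppose that $\omega(G)=4$ and that $G\setminus\Phi(G)$ is an orbit. Then $G/\Phi(G)$ is elementary abelian, so $G$ is a $p$-group. If $G$ is abelian, then it is homocyclic, which gives line~1. Class $2$ gives exactly lines 2--4, by Theorem~\ref{T:few} and Lemma~\ref{L:iso}. In view of Lemma~\ref{L:TU}, it remains to show that a group of larger class lies on line 5 or~6.

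For such a group, the series $G>G'>M>1$ with $M=\gamma_3(G)$ accounts for the four orbits. So $M$ is central of exponent $p$, and $G/M$ is a nonabelian $3$-orbit group. Thus $G/M$ is $H(R,\ell)$ or $E(q,3)$, and $G$ has a type. The group $A$ is transitive on $V^\#$, $W^\#$ and $M^\#$, and it is semilinear over $F=F_R$ or $F=\F_q$, respectively.

In both cases $\beta$ is an $F$-bilinear map $\hat\beta\colon V\times V\to\hat W$ followed by a surjection $\hat W\to W$. Here $\hat W=F$ or $\hat W=\Lambda_F^2V$. We regard $\psi$ as defined on $\hat W\times V$.

\smallskip\emph{Step 1: $\psi$ factors through $\hat W\otimes_FV$.} Compose $\psi$ with any functional $M\to\F_p$. Write the result as $\sum_\theta\Tr\,c_\theta(w,z)$, where $c_\theta$ is $\theta$-semilinear in $w$ and linear in $z$. Likewise, a trilinear map $V^3\to\F_p$ is uniquely a sum of traces of maps that are linear in $z$ and $(\tau,\tau')$-semilinear in $(x,y)$. In the Jacobi identity, $c_\theta$ contributes three terms, of kinds $(\theta,\theta)$, $(\theta^{-1},1)$ and $(1,\theta^{-1})$. For $\theta\ne1$ the kind $(\theta,\theta)$ occurs only once, so $c_\theta=0$. This proves the claim.

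Hence $M$ is a quotient of $\hat M=(\hat W\otimes_FV)/J$, where $J$ is spanned by the Jacobi elements.

\smallskip\emph{Step 2: if $G/M=E(q,3)$, then $G\cong U(q,R)$ with $\nu(R)=1$.} Apply Theorem~\ref{T:Hering} to $A$, noting that $3\mid m$. Case (a) contradicts transitivity on $W^\#$, by Lemmas~\ref{L:Singer} and~\ref{L:Ap}, and case (c) is impossible. In cases (b) and (d) the displayed subgroup is perfect, so it commutes with $F$. Then $F$ lies in its endomorphism field, which forces $\SL_3(q)\trianglelefteq A$.

As an $\SL_3(q)$-module, $\hat M$ is the space of $3\times3$ matrices modulo scalars. Its only nontrivial composition factor is the space of trace zero matrices modulo those that are scalar. The group $A$ is not transitive on the nonzero vectors of this factor, since it preserves the number of distinct eigenvalues of a matrix. So $\SL_3(q)$ acts trivially on $M$.

It follows that $\hat M\to M$ factors through the matrix trace, which is the map $w\otimes x\mapsto w\wedge x$. The trace must vanish on scalars, so $p=3$. Thus $M=F/R^\perp$ for some $R\le F$, and transitivity on $M^\#$ gives $\nu(R)=1$. The map $\kappa$ is $\SL_3(q)$-invariant, so it is constant on $V^\#$. Since $\kappa(-x)=-\kappa(x)$, it is zero. Therefore $G$ has the type of $U(q,R)$.

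Let $z\in\SL_3(q)$ be an irreducible element of order $q^2+q+1$. This order divides no $p^i+1$ with $1\le i\le m/2$, so $z$ has no eigenvalue $1$ on $\Lambda^2V$. As $z$ is trivial on $M$, Lemma~\ref{L:type} gives $G\cong U(q,R)$.

\smallskip\emph{Step 3: if $G/M=H(R,\ell)$, then $G\cong T(q)$.} Here $\hat W\otimes_FV=V$. Suppose that $\ell\ge2$. For each $z\in V$ there are $x,y\perp z$ with $f(x,y)=1$, so $z\in J$ and $M=0$. If $\hat W\to W$ has a nonzero kernel, then again $M=0$. Hence $G/M=H(\F_q,1)$ for some $q=p^k$, and $A\le\GaL_2(q)$. A linear element $g\in A$ acts on $\hat M\cong V$ as $(\det g)g$.

If $k=1$, then $A$ is transitive on the lines of $\hat M$. If $k>1$, then by Zsigmondy's theorem $A$ has an element $z$ whose order is a primitive prime divisor of $p^{2k}-1$. This element lies in $\SL_2(q)$ and is $\F_p$-irreducible on $V$ and on $\hat M$. In both cases $\hat M$ is irreducible, so $M=\hat M$. We may thus take $\beta$ and $\psi$ as in Definition~\ref{D:TU}(a). By \eqref{E:kappa}, $\pi=\kappa-\kappa_0$ is additive. We show that $\pi=0$ after a suitable change of basis in $V$.

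If $q=3$, then transitivity on $V^\#$ and $W^\#$ gives an element of order $8$ in $A$. We may take it to be multiplication by some $\zeta\in\F_9$, which preserves $\kappa_0$. Then $\pi(\zeta x)=\zeta^5\pi(x)$. As $\zeta^5$ is not conjugate to $\zeta$ over $\F_3$, we get $\pi=0$.

Let $q>3$. We claim that $\pi$ is $F$-linear and commutes with $A$. This is clear if $k=1$. If $k>1$, we may take $z$ to be a multiplication of $\F_{q^2}$, which preserves $\kappa_0$. Then $\pi$ commutes with $z$, so it is $F$-linear. If $p\ge5$, then $\pi=\kappa$ commutes with $A$. If $p=3$, this follows from
\[
(\lambda-\lambda^3)\pi(x)=\kappa(\lambda x)-\lambda^3\kappa(x)\qquad(\lambda\in F).
\]
Suppose that $\pi\ne0$. Then $\pi$ is an isomorphism, so $g$ and $(\det g)g$ are similar for each linear $g\in A$. Hence $(\det g)^2=1$. So $A$ induces on $W$ a group of order at most $2k<q-1$, contrary to transitivity.

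Thus $G$ has the type of $T(q)$. A subgroup $\SL_d(F')$ of $A$ as in Theorem~\ref{T:Hering}(b) with $d\ge3$ would commute with $F$, giving $F\subseteq F'$ and $|V|\ge q^3$. So $-1\in A$ by Lemma~\ref{L:minus}. Lemma~\ref{L:type} with $z=-1$ now gives $G\cong T(q)$.
\end{proof}

\begin{remark}
A $4$-orbit group of class $3$ and order $q^7$ is proposed in \cite[Lemma~6.10]{G} for every odd $q$. That group has class $2$, because $\Lambda^2V$ is central in the exterior algebra. By Theorem~\ref{T:four}, a $4$-orbit group of class $3$ with quotient $G/\gamma_3(G)\cong E(q,3)$ exists exactly when $q$ is a power of $3$.
\end{remark}

\end{document}
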